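\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\uPr}{\operatorname{\overline{Pr}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ad}{ad}

\title[Random Tame Galois Groups]{Random Tame Galois Groups and the Fontaine--Mazur Conjecture}
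\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $K$ a number field with $p\nmid h_K$ and $\zeta_p\notin K$. The tame Fontaine--Mazur Conjecture implies that the pro-$p$ Galois group $G_{K,S}$ has no nontrivial uniform quotient if $S$ is a finite set of tame places. For $p$ unramified in $K$, J.~Feuerpfeil proved this for infinitely many triples $S$ with prescribed norms.

We prove it unconditionally for all such triples outside a proportion $p^{-3}$, and outside a proportion $5p^{-6}$ if the norms are not prescribed. The second bound is smaller than linking numbers alone can give. For sets of any size $d$ the exceptional proportion is $O_d(p^{-3})$. For fixed $p$ it tends to zero as the degree of $K$ grows, in a range of $d$ that includes infinite groups. In this last setting we also show, for each $n$, that almost all $G_{K,S}$ have no representation in $\GL_n(\ZZ_p)$ with infinite image.

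\smallskip
\noindent\textbf{Keywords.} Fontaine--Mazur Conjecture, uniform pro-$p$ groups, linking numbers, random presentations

\noindent\textbf{MSC2020} Primary: 11F80. Secondary: 11R34, 11R45, 20E18.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime and $K$ is a number field with class number $h_K$ and unit rank $r$. A finite place $v$ is \emph{tame} if $N(v)\equiv1\pmod p$. For a finite set $S$ of tame places let $G_{K,S}$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $S$. By the Golod--\v{S}afarevi\v{c} inequality this group is infinite if $\zeta_p\notin K$ and
\begin{equation}\label{eq:GS}
 |S|\geq r+2+2\sqrt{r+1}.
\end{equation}
Conjecture 5a of J-M.~Fontaine and B.~Mazur \cite{FM} nevertheless predicts the following.

\begin{conj}
Every continuous homomorphism $G_{K,S}\to\GL_n(\ZZ_p)$ has finite image. In particular $G_{K,S}$ has the \emph{uFM property}: it has no nontrivial uniform quotient.
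\end{conj}

Modularity theorems settle odd two-dimensional cases of the Fontaine--Mazur Conjecture (see \cite{Luo2} and its references), but a representation of $G_{\QQ,S}$ is never odd. For $K=\QQ$ and primes $\not\equiv1\pmod{p^2}$, J.~Labute \cite{Lab} gave a criterion in terms of linking numbers and determined the triples for which it fails; see also \cite{Luo1}. J.~Feuerpfeil \cite{Feu} removed the restriction on the norms. Assuming that $p\nmid h_K$ and that $p$ is unramified in $K$, he found infinitely many triples with the uFM property whose norms are prescribed modulo a power of $p$. He also found infinitely many triples for which $G_{K,S}$ is infinite and has the uFM property. Assuming that linking numbers are equidistributed, he deduced that the proportion of triples over $\QQ$ covered by his criteria tends to $1$ as $p\to\infty$. Statistical results for a different family, the $2$-class field towers of imaginary quadratic fields, are due to C.~Maire \cite{Mai}.

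We bound the proportion of exceptions unconditionally, for any number of places. A \emph{\v{C}ebotarev set} is an infinite set of tame places that is defined, up to finitely many places, by a condition on the Frobenius class in a finite Galois extension of $K$. Given such sets $\cP_1,\dots,\cP_d$, we measure the density of a subset of $\cP_1\times\dots\times\cP_d$ by counting the tuples all of whose norms are at most $X$. One may thus prescribe the norms modulo $p^k$. One may also require the places to split in $K(\zeta_p,\sqrt[p]{\mathcal O_K^\times})$, so that $G_{K,S}$ needs $d$ generators, as in \cite{Feu}.

\subsection*{Strategy}
A uniform quotient $U$ of $G_{K,S}$ gives finite quotients $U/U^{p^j}$, together with the images of inertia and Frobenius elements. A dimension count shows that there are few possibilities for these data. We bound the probability of each one by comparing $G_{K,S}$ with a group given by random relations. Such a comparison is predicted by the heuristics of N.~Boston and J.~Ellenberg \cite{BE}. We prove the part of it that concerns commutators of distinct inertia elements. Commutators of length two suffice for our first result.

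\begin{mainthm}\label{thm:A}
Let $p\nmid h_K$ and $\zeta_p\notin K$, and let $\cP_1,\cP_2,\cP_3$ be \v{C}ebotarev sets. The triples $S\in\cP_1\times\cP_2\times\cP_3$ for which $G_{K,S}$ fails the uFM property have upper density at most $p^{-3}$. The bound improves to $p^{-5}$ if one of the $\cP_i$ consists of places of norm $\not\equiv1\pmod{p^2}$, and to $p^{-6}$ if all three do.

If $p$ is unramified in $K$, the upper density of the exceptions among all triples of tame places is less than $5p^{-6}$.
\end{mainthm}

For $K=\QQ$ and $p=3,5,7$ the uFM property therefore holds for more than $99.3\%$, $99.96\%$ and $99.995\%$ of all triples. The success rates observed numerically in \cite[\S6.2]{Feu} are $96.8\%$, $99.4\%$ and $99.8\%$. Any criterion that uses only the linking diagram leaves a proportion $\gg p^{-3}$ undecided (Remark~\ref{rem:barrier}).

\begin{mainthm}\label{thm:B}
Let $p\nmid h_K$ and $\zeta_p\notin K$, and let $\cP_1,\dots,\cP_d$ be \v{C}ebotarev sets. The tuples $S\in\cP_1\times\dots\times\cP_d$ for which $G_{K,S}$ fails the uFM property have upper density at most $(2\cdot24^d/p)^3$.
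\end{mainthm}

For $K=\QQ$ and $d\geq4$ all of these groups are infinite. When $K$ has many units, most $G_{K,S}$ have no nontrivial quotient ramified at few places. Long commutators then become available, and we can keep $p$ fixed and go beyond uniform quotients.

\begin{mainthm}\label{thm:C}
Fix $p$. Let $K$ range over the number fields in which $p$ is unramified and $p\nmid h_K$, and let $S$ range over all $d$-tuples of tame places. The following upper densities tend to $0$ as $r\to\infty$, uniformly in $K$ and $d$.
\begin{enumerate}[(i)]
\item For $d\leq r^2/(10\log r)$, that of the $S$ for which $G_{K,S}$ fails the uFM property.
\item For fixed $n,\lambda\geq1$ and $d\leq\lambda r$, that of the $S$ for which some continuous homomorphism $G_{K,S}\to\GL_n(\ZZ_p)$ has infinite image.
\end{enumerate}
\end{mainthm}

Such fields exist in arbitrarily large degree: take the subfield of degree $p^a$ of $\QQ(\zeta_\ell)$ for a prime $\ell\equiv1\pmod{p^a}$. By \eqref{eq:GS} all the groups in Theorem~\ref{thm:C} are infinite if, for instance, $d\geq2r$ and $r\geq8$.

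\begin{rem*}
We do not prove that the exceptions have density zero when $K$, $p$ and $d$ are all fixed. With $d$ places our method only controls commutators of length at most $d$. Note also that Theorem~\ref{thm:B} says nothing for $p\leq2\cdot24^d$; Corollary~\ref{cor:infinite} gives a positive proportion over $\QQ$ for all $p$ and $d\geq3$.
\end{rem*}

\subsection*{Structure of the paper}
Section~\ref{sec:marked} sets up the probability space, and Section~\ref{sec:random} compares $G_{K,S}$ with random presentations. Section~\ref{sec:uniform} counts uniform quotients and proves Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Sections~\ref{sec:three} and~\ref{sec:large}. The appendix contains the proofs of two auxiliary lemmas.

\section{The groups \texorpdfstring{$G_{K,S}$}{GKS} and marked groups}\label{sec:marked}

From now on $p\nmid h_K$ and $\zeta_p\notin K$. We write $G_S=G_{K,S}$, $K_1=K(\zeta_p)$ and $\Gamma=\Gal(\overline K/K)$. The lower central series is denoted by $\gamma_s$, and all homomorphisms are continuous.

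\subsection{Markings and presentations}
A \emph{marked group} $(H,a,b)$ is a pro-$p$ group $H$ with tuples $a,b\in H^d$ such that $a_1,\dots,a_d$ generate $H$.

For each tame place $v$ fix two elements of a decomposition group at $v$: an element $x^0_v$ of the inertia group that generates its maximal pro-$p$ quotient, and a Frobenius element $y^0_v$. A \emph{marking} at $v$ is a pair
\[
 (x_v,y_v)=\big(gx_v^0g^{-1},\ gy_v^0(x_v^0)^ug^{-1}\big),\qquad g\in\Gamma,\ u\in\widehat\ZZ.
\]
It lies in a decomposition group $\Gamma_v$, whose maximal pro-$p$ quotient is
\[
 \langle x_v,y_v\mid y_vx_vy_v^{-1}=x_v^{N(v)}\rangle .
\]
Let $S=(v_1,\dots,v_d)$ be a tuple of distinct tame places with markings $(x_i,y_i)$. Put $N_i=N(v_i)$ and $k_i=v_p(N_i-1)$. Since $p\nmid h_K$, the $x_i$ generate $G_S$, so $(G_S,x,y)$ is a marked group. For $S'\subseteq S$ one obtains $G_{S'}$ by killing the $x_i$ with $v_i\notin S'$.

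\begin{lem}\label{lem:relators}
Let $F$ be the free pro-$p$ group on $\sx_1,\dots,\sx_d$, let $R$ be the kernel of $F\to G_S$, $\sx_i\mapsto x_i$, and let $\sy_i\in F$ lift $y_i$. Then $R$ is normally generated by the \emph{local relators} $\sy_i\sx_i\sy_i^{-1}\sx_i^{-N_i}$ and $r$ further elements.
\end{lem}

\begin{proof}
By the theorems of \v{S}afarevi\v{c} and Koch \cite[\S10.7]{NSW} there is an integer $\beta\geq0$ such that $\dim H^1(G_S,\FF_p)=d+\beta-r$ and the kernel of $H^2(G_S,\FF_p)\to\prod_{v\in S}H^2(\Gamma_v,\FF_p)$ has dimension at most $\beta$. The transgression $H^1(R,\FF_p)^F\to H^2(G_S,\FF_p)$ therefore has a kernel of dimension $r-\beta$. It sends a character that vanishes on the local relators to a locally trivial class. Hence these characters form a space of dimension at most $r$.
\end{proof}

\subsection{Random tuples}
Given \v{C}ebotarev sets $\cP_i$, choose the $v_i\in\cP_i$ independently and uniformly among the places of norm at most $X$. Choose their markings with independent Haar random $g$ and $u$. We write $\Pr$ for the resulting probability and $\uPr$ for its upper limit as $X\to\infty$. Coincidences $v_i=v_j$ have probability $o(1)$ and are ignored. For a finite marked group we denote by $E(H,a,b)$ the event that some homomorphism $G_S\to H$ sends $x_i$ to $a_i$ and $y_i$ to $b_i$ for all $i$.

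For any $j$, the values of $k_i$ and of $N_i$ modulo $p^{k_i+j}$ cut $\cP_i$ into \v{C}ebotarev sets and finite sets. Finitely many of them cover all but an arbitrarily small proportion of $\cP_i$. To prove an upper bound for $\uPr$ we may thus assume that these values are constant, for a $j$ as large as we need. We refer to this as \emph{fixing the norms}.

We need the \v{C}ebotarev theorem in fields that depend on $S$. It holds for almost all $S$ by a large sieve argument of a well-known kind (cf.~\cite{DK,LOS}), given in the appendix.

\begin{lem}\label{lem:sieve}
Fix $d$ and $D$. With probability $1-o(1)$ the tuple $S$ has the following property. Let $M\supseteq K_1$ be Galois over $K$ and such that $M/K_1$ is a $p$-extension of degree at most $D$, unramified outside $S$ and $p$. If $v$ is a random tame place of norm at most $X$, then $y_v$ takes each value in $\Gal(M/K_1)$ with probability $[M:K_1]^{-1}+o(1)$, uniformly in $S$ and $M$.
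\end{lem}

\section{Comparison with random presentations}\label{sec:random}

We first prove a crude upper bound for long tuples. We then sharpen it by averaging over the subtuples of a grid. The use of grids of primes to isolate multilinear symbols goes back to A.~Smith \cite{Smi}; see \cite{KP} for odd $p$.

\subsection{Adding one place}
In this subsection $S$ has length $n$, every $\cP_i$ is the set of all tame places, and $q>1$ is a power of $p$. The next lemma is a governing field argument in the tradition of \cite{GM,FHL}.

\begin{lem}\label{lem:step}
Let $(P,a,b)$ be a finite marked group of exponent dividing $q$ in which the normal closure $A$ of $a_n$ is abelian. Mark $Q=P/A$ by the first $n-1$ pairs, and let $E(Q)$ be the corresponding event for $S_0=(v_1,\dots,v_{n-1})$. Let $E^*$ be the event that some homomorphism $G_S\to P$ sends $x_i$ to $a_i$ for $i\leq n$, sends $y_i$ to $b_i$ for $i<n$, and sends $y_n$ into $b_nA$. Then
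\[
 \Pr E^*\leq q\,|Q|^{-1}|A|^{-(n-1+r)}\Pr E(Q)+o(1).
\]
\end{lem}

\begin{proof}
The event $E^*$ implies $E(Q)$. Fix a marked tuple $S_0$ that satisfies $E(Q)$ and Lemma~\ref{lem:sieve}, and let $\phi\colon\Gamma\to Q$ be the resulting surjection. It makes $A$ and $A^*=\Hom(A,\mu_q)$ into $\Gamma$-modules. Let $\Sel\subseteq H^1(\Gamma,A)$ consist of the classes that are trivial at $S_0$ and unramified elsewhere. Let $\Sel^*\subseteq H^1(\Gamma,A^*)$ be defined by the orthogonal local conditions. As $\zeta_p\notin K$ we have $(A^*)^\Gamma=0$, and the Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW} reads
\begin{equation}\label{eq:GW}
 \frac{|\Sel|}{|\Sel^*|}=|A^\Gamma|\,|A|^{-(r+1)}\prod_{w\in S_0}|A^{\Gamma_w}|^{-1}.
\end{equation}
The classes in $\Sel$ come from $G_{S_0}$, so $|\Sel|\leq|A|^{n}$. Hence $|\Sel^*|$ is bounded independently of $S_0$.

For a marked tame place $v\notin S_0$ let $\mathcal L(v)$ be the set of lifts $\psi\colon\Gamma\to P$ of $\phi$ that are unramified outside $S_0\cup\{v\}$, send $x_v$ to $a_n$, and send each pair $(x_i,y_i)$ with $i<n$ to an $A$-conjugate of $(a_i,b_i)$. Two such lifts differ by a cocycle with class in $\Sel$. Therefore
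\begin{equation}\label{eq:lifts}
 |\mathcal L(v)|\leq|\Sel|\,|A|/|A^\Gamma|.
\end{equation}
We claim that for random $v$
\begin{equation}\label{eq:exist}
 \Pr\big[\phi(y_v)=b_nA,\ \mathcal L(v)\neq\emptyset\big]\leq\frac{q}{|Q|\,|\Sel^*|}+o(1).
\end{equation}

If $\mathcal L(v)\neq\emptyset$, then $y_v\cdot a_n=a_n^{N(v)}$. Whenever this relation holds, the formula $\eta_v(\xi)=\xi(y_v)(a_n)$ is trivial on coboundaries and defines a character $\eta_v\colon\Sel^*\to\mu_q$. Let $\psi\in\mathcal L(v)$ and $\psi'\in\mathcal L(v')$ with $v\neq v'$. The cocycle $c=\psi\psi'^{-1}$ has trivial class at $S_0$ and is unramified away from $S_0,v,v'$. Moreover $c(x_v)=a_n$ and $c(x_{v'})=a_n^{-1}$. For $\xi\in\Sel^*$ the reciprocity law gives $\operatorname{inv}_v(c\cup\xi)+\operatorname{inv}_{v'}(c\cup\xi)=0$. The Hochschild--Serre spectral sequence for the inertia group, followed by evaluation at $y_v$ and $x_v$, identifies $H^2(\Gamma_v,\mu_q)$ with $\mu_q$. It identifies $c\cup\xi$ with $\xi(y_v)(c(x_v))$, up to a unit exponent independent of $\xi$. So $\eta_{v'}$ is a power of $\eta_v$. Apart from one place, the $v$ with $\mathcal L(v)\neq\emptyset$ thus give at most $q$ characters $\eta_v$.

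Let $M_0$ be the compositum of $K(\mu_q)$ and the fixed field of $\ker\phi$. Let $M/M_0$ be cut out by the restrictions of all $\xi\in\Sel^*$. The group $\Gal(M_0/K)\subseteq Q\times(\ZZ/q)^\times$ has a central subgroup of order $[K_1:K]$, which is prime to $p$, and this subgroup fixes no nontrivial element of $A^*$. Hence $H^1(\Gal(M_0/K),A^*)=0$. Every $\xi\neq0$ therefore maps $\Gal(M/M_0)$ onto a nonzero submodule of $A^*$. This submodule does not annihilate the module generator $a_n$. It follows that
\[
 \Gal(M/M_0)\to\Hom(\Sel^*,\mu_q),\qquad\tau\mapsto\big(\xi\mapsto\xi(\tau)(a_n)\big),
\]
is surjective. Now apply Lemma~\ref{lem:sieve} to $M$. The element $\phi(y_v)$ is asymptotically uniform in $Q$. The image of $y_v$ in $\Gal(M_0/K_1)$ decides whether $\eta_v$ is defined. If it is, then $\eta_v$ is asymptotically uniform given this image, because $\xi(\tau y_v)=\xi(\tau)\xi(y_v)$. This proves \eqref{eq:exist}.

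By \eqref{eq:GW}--\eqref{eq:exist}, the expected number of $\psi\in\mathcal L(v)$ with $\psi(y_v)\in b_nA$ is at most $q|Q|^{-1}|A|^{-r}\prod_{w\in S_0}|A^{\Gamma_w}|^{-1}+o(1)$. Finally conjugate the markings at the places $w\in S_0$ by independent Haar random elements of $\ker\phi$. This changes neither $\mathcal L(v)$ nor the distribution of the markings given $E(Q)$ and $\phi$. Each $\psi\in\mathcal L(v)$ is surjective and so maps $\ker\phi$ onto $A$. It therefore sends the new marking at $w=v_i$ exactly to $(a_i,b_i)$ with probability $|A^{\Gamma_w}|/|A|$, independently for the different $w$. Multiplying gives the lemma.
\end{proof}

Fix $t\geq1$. The \emph{type} of a marked group $(H,a,b)$ is the isomorphism class of the finite group $P=H/H^q\gamma_{t+2}(H)$ together with the images of the $a_i$ in $P$ and of the $b_i$ in $P/\gamma_{t+1}(P)$. We abbreviate $[P]=|P/\gamma_{t+1}(P)|$.

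\begin{lem}\label{lem:crude}
There is a constant $C=C(q,t,r)$ such that for all $n$ and every type $(P,a,b)$
\[
 \uPr[G_S\text{ has type }(P,a,b)]\leq\exp(Cn^t)\,[P]^{-n}|P|^{-r}.
\]
\end{lem}

\begin{proof}
Let $E'(P)$ be the event that some homomorphism $G_S\to P$ sends each $x_i$ to $a_i$ and each $y_i$ into $b_i\gamma_{t+1}(P)$. It suffices to bound $\rho(P)=[P]^n|P|^r\uPr E'(P)$. Let $V$ be the normal closure of $a_n$, and put $\bar P=P/[V,V]$, $A=V/[V,V]$ and $Q=P/V$. The event $E'(P)$ implies $E'(\bar P)$. Sum Lemma~\ref{lem:step} over the lifts of $b_1,\dots,b_{n-1}$ to $\bar P$ and of $b_n$ to $Q$. Different lifts to $Q$ give disjoint events, so
\[
 \uPr E'(P)\leq\frac q{[Q]}\Big(\frac{|A\cap\gamma_{t+1}(\bar P)|}{|A|}\Big)^{n-1}|A|^{-r}\,\uPr E'(Q).
\]
Here $Q$ is marked by $n-1$ pairs. Equivalently,
\[
 \rho(P)\leq q\,\frac{[P]}{[Q]}\Big(\frac{[P]}{[\bar P]}\Big)^{n-1}\Big(\frac{|P|}{|\bar P|}\Big)^r\rho(Q).
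\]
Let $V_{s,w}$ be the normal subgroup generated by the commutators of length at least $w$ in the $a_i$ that contain $a_n$ at least $s$ times. Then $V=V_{1,1}$ and $[V,V]\subseteq V_{2,2}$. The group $V_{s,w}/V_{s,w+1}$ is abelian of exponent dividing $q$, with $O_w(n^{w-s})$ generators. Hence the logarithms of $[P]/[Q]$ and $|P|/|\bar P|$ are $O(n^{t-1})$. That of $[P]/[\bar P]$ is $O(n^{t-2})$, and is zero for $t=1$. So $\rho(P)\leq\exp(Cn^{t-1})\rho(Q)$, and the lemma follows by induction on $n$.
\end{proof}

\subsection{A transfer principle}
Keep $q$ and $t$, and fix classes $N_i\equiv1\pmod p$ modulo $q$. Let $F_n$ be the relatively free group of exponent $q$ and class at most $t+1$ on $\sx_1,\dots,\sx_n$, and put
\[
 \Omega_n=\big(F_n/\gamma_{t+1}(F_n)\big)^n\times F_n^{\,r}.
\]
An element $\omega=(\sy,\sz)\in\Omega_n$ \emph{presents} a type, namely the quotient of $F_n$ by the local relators $\sy_i\sx_i\sy_i^{-1}\sx_i^{-N_i}$ and by $\sz_1,\dots,\sz_r$, marked by $\sx$ and $\sy$.

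A \emph{multilinear commutator} on a set $J$ of indices is a left-normed commutator in which each $\sx_j$ with $j\in J$ occurs exactly once and no other generator occurs. On $J=\{j\}$ this means $\sx_j$. For $|J|=t+1$ let $T_J$ be the central subgroup of $\Omega_n$ generated by
\begin{itemize}
\item the multilinear commutators on $J\setminus\{i\}$, placed in the coordinate $\sy_i$, for $i\in J$;
\item the multilinear commutators on $J$, placed in any one coordinate $\sz_s$.
\end{itemize}
Let $T\subseteq\Omega_d$ be the product of all $T_J$ with $J\subseteq\{1,\dots,d\}$.

\begin{prop}\label{prop:transfer}
Let $\cP_1,\dots,\cP_d$ be \v{C}ebotarev sets whose norms are congruent to $N_1,\dots,N_d$ modulo $q$. Let $g$ be a real function on types whose average over each coset of $T$ in $\Omega_d$ is at most $0$. Then $\limsup_{X\to\infty}\mathbb E\,g(G_S)\leq0$.
\end{prop}

\begin{proof}
Let $n=dl$, and choose a random $n$-tuple $\widetilde S$ consisting of $d$ blocks of length $l$, the $i$-th of them drawn from $\cP_i$. Implied constants do not depend on $l$.

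We first compare $G_{\widetilde S}$ with a uniformly random $\omega\in\Omega_n$. Let $(P,a,b)$ be a type of some $G_{\widetilde S}$, and write $P=F_n/R$. With probability $[P]^{-n}|P|^{-r}$ every $\sy_i$ lifts $b_i$ and every $\sz_s$ lies in $R$. The images of the local relators in $R/R^p[R,F_n]$ do not depend on the lifts. By Lemma~\ref{lem:relators} they span a subspace of codimension at most $r$. The $\sz_s$ span the quotient with probability at least $\prod_{i\geq1}(1-p^{-i})>1/2$, and then $\omega$ presents $(P,a,b)$. Restricting to the sets $\cP_i$ multiplies the bound of Lemma~\ref{lem:crude} by at most $\exp(O(n))$. So every set $\mathcal E$ of types satisfies
\begin{equation}\label{eq:dominate}
 \uPr[\text{the type of }G_{\widetilde S}\text{ is in }\mathcal E]\leq\exp(O(l^t))\Pr[\omega\text{ presents a type in }\mathcal E].
\end{equation}

A \emph{transversal} is a choice of one index from each block. Killing the other generators and forgetting the corresponding $b_i$ restricts a type to a transversal. On Galois groups this is the passage to a subtuple. On presentations it is induced by a homomorphism $\Omega_n\to\Omega_d$, which kills $T_J$ unless $J$ lies in the transversal. Let $\bar g$ be the average of $g$ over the $l^d$ restrictions. Then $\mathbb E\,\bar g(G_{\widetilde S})=\mathbb E\,g(G_S)+o(1)$.

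The element $\omega$ has the same distribution as $\omega\prod_J\tau_J$, where $J$ runs over the $(t+1)$-element subsets of transversals and the $\tau_J\in T_J$ are independent and uniform. Fix $\omega$. On each transversal $\prod_J\tau_J$ restricts to a uniform element of $T$, so $\bar g$ has mean at most $0$. There are $O(l^{t+1})$ variables $\tau_J$, and changing one of them changes $\bar g$ by $O(l^{-t-1})$. McDiarmid's inequality \cite{McD} states that a function of independent variables, which changes by at most $c_J$ when the $J$-th variable changes, exceeds its mean by $\varepsilon$ with probability at most $\exp(-2\varepsilon^2/\sum c_J^2)$. With \eqref{eq:dominate} we obtain, for some $c>0$,
\[
 \uPr[\bar g(G_{\widetilde S})>\varepsilon]\leq\exp\big(O(l^t)-c\,\varepsilon^2l^{t+1}\big).
\]
Now let $l\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The probability of a finite quotient}

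\begin{prop}\label{prop:moment}
Let $\cP_1,\dots,\cP_d$ be \v{C}ebotarev sets and $(H,a,b)$ a finite marked group of class at most $c$. Assume that $H$ is abelian, or that every maximal subgroup of $H$ omits $a_i$ for more than $c$ indices $i$. Then
\[
 \uPr E(H,a,b)\leq|H|^{-d}\,|[H,H]|^{-r}.
\]
\end{prop}

\begin{proof}
Let $q$ be a multiple of the exponent of $H$ and fix the norms. We may assume that $b_ia_ib_i^{-1}=a_i^{N_i}$, since otherwise the event is empty. We write $\sy_i(a)$ and $\sz_s(a)$ for the values of these words at $a$.

If $H$ is abelian, take $t=1$. On a coset of $T$ the $\sy_i(a)$ are independent and uniform modulo $\langle a_i\rangle$. By Proposition~\ref{prop:transfer}, the upper probability that some homomorphism sends each $x_i$ to $a_i$ and each $y_i$ into $b_i\langle a_i\rangle$ is at most $\prod_i|H/\langle a_i\rangle|^{-1}$. The random exponents $u$ in the markings contribute the further factor $\prod_i|\langle a_i\rangle|^{-1}$.

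In the second case write $\gamma_s=\gamma_s(H)$. For $0\leq t\leq c$ let $E_t$ be the event that some homomorphism to $H/\gamma_{t+2}$ sends each $x_i$ to $a_i$ and each $y_i$ into $b_i\gamma_{t+1}$. Thus $E_c=E(H,a,b)$. Let $t\geq1$. The type presented by $(\sy,\sz)$ satisfies $E_t$ exactly when all $\sy_i(a)\in b_i\gamma_{t+1}$ and all $\sz_s(a)\in\gamma_{t+2}$. The same holds for $E_{t-1}$ with the indices lowered by one, so $E_{t-1}$ is a union of cosets of $T$. We claim that evaluation at $a$ maps $T$ onto
\[
 W_t=(\gamma_t/\gamma_{t+1})^d\times(\gamma_{t+1}/\gamma_{t+2})^r.
\]
Indeed, let $\chi\colon\gamma_s/\gamma_{s+1}\to\FF_p$ be a nonzero homomorphism. Then $\chi([g_1,\dots,g_s])$ is a nonzero multilinear form on the Frattini quotient of $H$. Substitute elements $a_j$ for $g_1,g_2,\dots$ in turn, keeping the form nonzero. At each step the forbidden values form a proper subspace, so more than $c$ indices $j$ are available. For $s=t+1$ we can therefore use distinct indices, and for $s=t$ distinct indices different from a given $i$. So $\chi$ does not vanish on all the relevant multilinear commutators, which proves the claim.

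Proposition~\ref{prop:transfer} for $g=1_{E_t}-|W_t|^{-1}1_{E_{t-1}}$ gives $\uPr E_t\leq|W_t|^{-1}\uPr E_{t-1}$. It remains to note that $\prod_{t=1}^c|W_t|=|H|^d|[H,H]|^r$.
\end{proof}

For $K=\QQ$ the $x_i$ form a basis of the Frattini quotient of $G_S$. Writing $y_i\equiv\prod_jx_j^{\ell_{ij}}$ there defines the linking numbers $\ell_{ij}\in\FF_p$ for $i\neq j$. They depend on the fixed elements $x_v^0$, that is, on a choice of primitive roots, but not on the markings.

\begin{cor}\label{cor:linking}
For $K=\QQ$ and any \v{C}ebotarev sets $\cP_i$, the tuple $(\ell_{ij})_{i\neq j}$ is equidistributed in $\FF_p^{d(d-1)}$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:transfer} with $q=p$ and $t=1$ to $\pm(1_{\ell=\ell^0}-p^{-d(d-1)})$.
\end{proof}

The proof of Proposition~\ref{prop:transfer} is unchanged if each $v_i$ is confined to an interval $(c_iX,c_i'X]$ with $0\leq c_i<c_i'\leq1$. So the corollary also holds for increasing tuples of primes, which is the heuristic of \cite[\S6.1]{Feu}.

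\section{Uniform quotients}\label{sec:uniform}

We recall some facts from \cite[Ch.~4, 6, 9]{DDMS}. The logarithm identifies a uniform group $U$ with a Lie lattice $\fu$ over $\ZZ_p$ such that $[\fu,\fu]\subseteq p\fu$, and this is an equivalence of categories. The cosets of $U^{p^j}$ are the cosets of $p^j\fu$. The product is $x+y+p\Psi(x,y)$, where $\Psi$ is a convergent $\ZZ_p$-linear combination of iterates of the bracket $p^{-1}[\,\cdot,\cdot\,]$. So the structure constants of $\fu$ modulo $p^j$ determine the group law on $U/U^{p^j}$. This group has class at most $j$.

Let $(U,a,b)$ be a marked uniform group with
\begin{equation}\label{eq:local}
 b_ia_ib_i^{-1}=a_i^{N_i}\qquad(1\leq i\leq d),
\end{equation}
where $N_i\in1+p\ZZ_p$ and $N_i\neq1$. Put $e_i=\log a_i$, $h_i=\log b_i$ and $\alpha_i=\log N_i\neq0$. The $e_i$ span $\fu$, and $\exp(\ad h_i)e_i=N_ie_i$. As $\ad h_i\equiv0\pmod p$, we may take logarithms and get
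\begin{equation}\label{eq:eigen}
 [h_i,e_i]=\alpha_ie_i .
\end{equation}
This is an exact form of the congruences used in \cite{Lab,Feu}. It shows that $\fu\otimes\QQ_p$ is perfect. If $U\neq1$, we can thus map $\fu$ to a simple quotient of $\fu\otimes\QQ_p$. The image defines a uniform quotient of $U$ whose Lie algebra over $\QQ_p$ is simple, of dimension between $3$ and $d$.

By the degree of an affine variety we mean the sum of the degrees of its irreducible components. B\'ezout's inequality \cite[Thm.~1]{Hei} states that $\deg(Z\cap Z')\leq\deg Z\cdot\deg Z'$. The following is a version of a theorem of J.~Oesterl\'e \cite{Oes}; we prove it in the appendix.

\begin{lem}\label{lem:reduction}
If $Z\subseteq\Qbar^{\,n}$ is Zariski closed of dimension at most $s$, then $Z\cap\ZZ_p^n$ meets at most $\deg(Z)\,p^{js}$ cosets of $p^j\ZZ_p^n$.
\end{lem}

\begin{prop}\label{prop:list}
Let $3\leq m\leq d$ and $j\geq1$. Let $(U,a,b)$ range over the marked uniform groups of dimension $m$ that satisfy \eqref{eq:local} and have $\fu\otimes\QQ_p$ simple. Then the marked groups $U/U^{p^j}$ fall into at most $24^{md}p^{jm(d-1)}$ isomorphism classes. The set of these classes depends only on the $k_i=v_p(N_i-1)$ and on the $N_i$ modulo $p^{k_i+j}$.
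\end{prop}

\begin{proof}
The algebra $\fg=\fu\otimes\Qbar$ is a power of a simple Lie algebra, so there are at most $5m$ possibilities for it. Choose $I\subseteq\{1,\dots,d\}$ such that $(e_i)_{i\in I}$ is a basis of $\fu$. Since $5m\cdot2^d\leq2^{md}$, it suffices to prove the bound $12^{md}p^{jm(d-1)}$ for fixed $\fg$ and $I$.

Let $W$ be the variety of all $(e,h,\theta)\in\fg^d\times\fg^d\times\Hom(\fg,\Qbar^{\,I})$ such that \eqref{eq:eigen} holds and the linear map $\theta$ sends $(e_i)_{i\in I}$ to the standard basis. It is defined by $md+m^2$ quadratic equations, so $\deg W\leq4^{md}$. By \eqref{eq:eigen} each $e_i$ is nilpotent and hence lies in one of finitely many adjoint orbits. Given $e_i$, the element $h_i$ lies in a coset of its centralizer. So each pair $(e_i,h_i)$ varies in dimension at most $m$. As $e$ determines $\theta$, we get $\dim W\leq md$.

Consider the map on $W$ with components $\theta(e_i)$, $\theta(h_i)$ and $\theta([e_i,e_{i'}])$, and let $Z$ be the closure of its image. The map is constant on the orbits of the adjoint group, which acts freely because the $e_i$ span $\fg$. Hence $\dim Z\leq m(d-1)$. The map has degree at most $3$. Pulling back generic linear sections of the components of $Z$ gives $\deg Z\leq3^{md}\deg W\leq12^{md}$. Each $(U,a,b)$ yields a $\ZZ_p$-point of $Z$ whose reduction modulo $p^j$ determines the marked group $U/U^{p^j}$. Now apply Lemma~\ref{lem:reduction}.

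If $N_i'\equiv N_i\pmod{p^{k_i+j}}$, then $N_i'=N_i^u$ with $u\equiv1\pmod{p^j}$. Replacing $b_i$ by $b_i^u$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $p>2\cdot24^d$, and we fix the norms. If $G_S$ has a nontrivial uniform quotient, then $E(H,a,b)$ holds for one of the groups $H\cong\FF_p^m$ listed in Proposition~\ref{prop:list} for $j=1$. By Proposition~\ref{prop:moment} this has upper probability at most
\[
 \sum_{m\geq3}24^{md}p^{m(d-1)}p^{-md}=\sum_{m\geq3}(24^d/p)^m\leq2\,(24^d/p)^3.\qedhere
\]
\end{proof}

\section{Groups with three generators}\label{sec:three}

\subsection{Uniform groups of dimension three}
Let $d=3$ and read indices modulo $3$. Let $(U,a,b)$ be a nontrivial marked uniform group satisfying \eqref{eq:local}. Then $e_1,e_2,e_3$ is a basis of $\fu$ consisting of nilpotent elements, so $\fu\otimes\QQ_p\cong\mathfrak{sl}_2(\QQ_p)$. The nilpotent matrices
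\[
 f_1=\tfrac12\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 f_2=\tfrac12\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad
 f_3=\tfrac12\begin{pmatrix}-1&1\\-1&1\end{pmatrix}
\]
satisfy $2[f_i,f_{i+1}]=f_{i+2}-f_i-f_{i+1}$, and hence $[f_{i+1}-f_{i-1},f_i]=f_i$ (compare \cite[\S5]{Lab}). As $\mathrm{PGL}_2(\QQ_p)$ is $3$-transitive on the nilpotent lines, we may assume that $f_i=\lambda_ie_i$ with $\lambda_i\in\QQ_p^\times$. Then
\begin{equation}\label{eq:bracket}
 [e_i,e_{i+1}]=\frac{\lambda_{i+2}e_{i+2}-\lambda_ie_i-\lambda_{i+1}e_{i+1}}{2\lambda_i\lambda_{i+1}}.
\end{equation}
Write $h_i=\sum_jL_{ij}e_j$ with $L_{ij}\in\ZZ_p$. The centralizer of $e_i$ is its own line, so \eqref{eq:eigen} is equivalent to
\begin{equation}\label{eq:L}
 L_{j-1,j}=\alpha_{j-1}\lambda_j,\qquad L_{j+1,j}=-\alpha_{j+1}\lambda_j\qquad(j=1,2,3).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
Fix the norms. By \eqref{eq:L}, the reduction of each pair $(L_{j-1,j},L_{j+1,j})$ lies on a line in $\FF_p^2$ that is determined by the norms. Counting the diagonal entries as well, there are at most $p^6$ possibilities for the marked group $U/U^p$. Each has upper probability at most $p^{-9}$ by Proposition~\ref{prop:moment}. This gives the bound $p^{-3}$.

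Now let $k_1=1$, say, and put $m_i=-v_p(\lambda_i)$. Since $[\fu,\fu]\subseteq p\fu$, formula \eqref{eq:bracket} gives $m_i\geq1$ and $m_2+m_3-m_1\geq1$. The integrality of $L_{12}$ and $L_{13}$ gives $m_2,m_3\leq1$. Hence all $m_i=1$, and the $\nu_i=p\lambda_i$ are units. Put $\beta_i=\alpha_i/p$. By \eqref{eq:bracket}, the group $H=U/U^{p^2}$, with its generators $a_i$ and its logarithmic coordinates in $(\ZZ/p^2)^3$, depends only on $\nu$ modulo $p$. Fix one of these $(p-1)^3$ classes.

Let $E^1$ be the event that $x_i\mapsto a_i$ defines a homomorphism $G_S\to H$ and that the coordinates $L_{ij}\in\ZZ/p^2$ of the images of the $y_i$ satisfy $L_{j\mp1,j}\equiv\pm\beta_{j\mp1}\nu_j\pmod p$. Proposition~\ref{prop:moment} for $U/U^p$ gives $\uPr E^1\leq p^{-6}$. Let $E^2$ be the event that in addition
\begin{equation}\label{eq:second}
 \beta_{j+1}L_{j-1,j}+\beta_{j-1}L_{j+1,j}\equiv0\pmod{p^2}\qquad(j=1,2,3).
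\end{equation}
By \eqref{eq:L}, a uniform quotient with this class of $\nu$ implies $E^2$.

Take $q=p^2$ and $t=2$ in Proposition~\ref{prop:transfer}. The group $H$ has class $2$, so $E^1$ is a union of cosets of $T$. An element of $T$ multiplies each $\sy_i(a)$ by an arbitrary power of $[a_{i+1},a_{i+2}]$. This adds a multiple of $[e_{i+1},e_{i+2}]$ to its logarithm. By \eqref{eq:bracket} it adds $p\mu_i\nu_j$ to $L_{ij}$ for $j\neq i$, where $\mu$ is uniform in $\FF_p^3$. The left side of \eqref{eq:second} changes by $p\nu_j(\Theta\mu)_j$, where
\[
 \Theta=\begin{pmatrix}0&\beta_3&\beta_2\\\beta_3&0&\beta_1\\\beta_2&\beta_1&0\end{pmatrix},\qquad\det\Theta=2\beta_1\beta_2\beta_3.
\]
The rank $s$ of $\Theta$ modulo $p$ is at least $2$, and it is $3$ if all $k_i=1$. So $1_{E^2}-p^{-s}1_{E^1}$ has average at most $0$ on each coset of $T$, and $\uPr E^2\leq p^{-6-s}$. Summing over $\nu$ gives the bound $(p-1)^3p^{-6-s}<p^{-3-s}$.

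If $p$ is unramified in $K$, a random tame place has norm $\equiv1\pmod{p^2}$ with probability $1/p$. The upper density among all triples is therefore less than $p^{-3}\cdot p^{-3}+(3/p)\cdot p^{-5}+p^{-6}=5p^{-6}$.\qed

\begin{rem}\label{rem:barrier}
Let $K=\QQ$ and all $k_i=1$. For any units $\nu_i$, the formulas \eqref{eq:bracket} and \eqref{eq:L} define a marked uniform group satisfying \eqref{eq:local}. So the $(p-1)^3$ linking matrices that arise in this way cannot certify the uFM property. They are the exceptional matrices of \cite{Lab}, and by Corollary~\ref{cor:linking} they occur with density $(p-1)^3p^{-6}$. The proof above establishes the uFM property for all but a proportion $p^{-3}$ of these triples.
\end{rem}

\subsection{Infinite groups with prescribed norms}

\begin{cor}\label{cor:infinite}
Let $K=\QQ$, $d\geq3$ and $k\geq2$. Prescribe $d$ classes $\equiv1\pmod p$ modulo $p^k$, at most three of which are $\equiv1\pmod{p^2}$. For a positive proportion of the tuples $S$ of primes in these classes, $G_S$ is infinite and has the uFM property.
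\end{cor}

\begin{proof}
After passing to subclasses and reordering, the $k_i$ are constant, $k_1\leq k_3$, and $k_i=1$ for $i>3$. By Corollary~\ref{cor:linking}, a positive proportion of the tuples has $\ell_{32}$ as its only nonzero linking number. Suppose that $U\neq1$ is a uniform quotient of such a $G_S$. For $i>3$ we have $h_i=ce_i+ph$ with $h\in\fu$. All eigenvalues of $\ad(ph)$ are divisible by $p^2$, so \eqref{eq:eigen} forces $e_i=0$. Hence $U$ is a quotient of $G_{\{v_1,v_2,v_3\}}$. By \eqref{eq:L}, $L_{12}$ divides the unit $L_{32}$, which contradicts $\ell_{12}=0$.

The three relators of $G_{\{v_1,v_2,v_3\}}$ have Zassenhaus depths at least $3,3,2$, and $1-3z+z^2+2z^3<0$ at $z=0.55$. So this quotient of $G_S$ is infinite by the refined Golod--\v{S}afarevi\v{c} inequality \cite[Thm.~7.20]{Koch}.
\end{proof}

\section{Number fields of large degree}\label{sec:large}

In this section $p$ is unramified in $K$ and every $\cP_i$ is the set of all tame places. The $k_i$ are then independent, and $k_i>k$ has limiting probability $p^{-k}$. Both properties in Theorem~\ref{thm:C} are inherited by larger tuples, so it suffices to treat the largest $d$ allowed.

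\subsection{Uniform quotients}
We call $S$ \emph{$D$-spread} if every maximal subgroup of $G_S$ omits $x_i$ for more than $D$ indices $i$. The same then holds in all quotients of $G_S$. The next lemma is the Gilbert--Varshamov argument of coding theory.

\begin{lem}\label{lem:spread}
For $D\leq d$ we have $\uPr[S\text{ is not $D$-spread}]\leq\binom dDp^{D-r}$.
\end{lem}

\begin{proof}
If $S$ is not $D$-spread, then $G_{S'}\neq1$ for some $S'\subseteq S$ of size $D$. By class field theory, $\mathcal O_K^\times$ then does not surject onto $\prod_{v\in S'}(\mathcal O_K/v)^\times\otimes\FF_p$. This means that the images of the $y_v$, $v\in S'$, in $\Gal(K_1(\sqrt[p]{\mathcal O_K^\times})/K_1)\cong\FF_p^r$ are linearly dependent. These images are independent and asymptotically uniform, so this has limiting probability at most $p^{D-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
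Let $d=\lfloor r^2/(10\log r)\rfloor$, $D=\lfloor r/(3\log r)\rfloor$ and $k=\lceil2\log r\rceil$. For large $r$ we have $\binom dDp^{D-r}\leq r^{3D}p^{-r}\leq\exp(r)\,p^{-r}$. Both this and $dp^{-k}$ tend to $0$. So we need only consider $D$-spread tuples with all $k_i\leq k$. Fix such norms.

If the uFM property fails, then $G_S$ maps onto a marked group $H$ listed in Proposition~\ref{prop:list} for $j=D$. This group has order $p^{Dm}$ and class at most $D$, and it satisfies the hypothesis of Proposition~\ref{prop:moment}. Its abelianization has $m$ generators and is killed by $p^k$, so $|[H,H]|\geq p^{(D-k)m}$. The total upper probability of these $H$ is at most
\[
 \sum_{m\geq3}24^{md}p^{Dm(d-1)}\cdot p^{-Dmd}p^{-(D-k)mr}\leq\sum_{m\geq3}\big(24^dp^{-(D-k)r}\big)^m.
\]
This tends to $0$ because $\frac1{10}\log24<\frac13\log3$.
\end{proof}

\subsection{Analytic quotients of bounded rank}
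The \emph{rank} of a pro-$p$ group is the supremum of the minimal numbers of generators of its closed subgroups. Groups of finite rank are $p$-adic analytic, and the pro-$p$ subgroups of $\GL_n(\ZZ_p)$ have rank bounded in terms of $n$ and $p$ \cite{DDMS}. Put
\[
 Y_\kappa(H)=\{(a,b)\in H^2: bab^{-1}=a^{1+p^\kappa}\}.
\]

\begin{lem}\label{lem:analytic}
Fix $m,k\geq1$ and $\varepsilon>0$. Let $\mathcal X$ be the class of infinite pro-$p$ groups of rank at most $m$ whose abelianization is killed by $p^k$. There is a finite list of nontrivial finite $p$-groups $B$, each with subsets $Y_1,\dots,Y_k\subseteq B^2$ and satisfying
\begin{equation}\label{eq:small}
 |Y_\kappa|\leq|B|^{1+\varepsilon},\qquad|B^{\rm ab}|\leq|B|^\varepsilon,
\end{equation}
such that every $H\in\mathcal X$ has a surjection onto one of them that maps each $Y_\kappa(H)$ into $Y_\kappa$.
\end{lem}

\begin{proof}
Call a pro-$p$ group $H$ \emph{good} if it has a nontrivial finite quotient $B$ for which the images $Y_\kappa$ of the $Y_\kappa(H)$ satisfy \eqref{eq:small}. A group with a good quotient is good. We first show that each $H\in\mathcal X$ is good. As $|B^{\rm ab}|\leq p^{km}$, it suffices to find arbitrarily large $B$ with $|Y_\kappa|=O(|B|)$. Write $N=1+p^\kappa$.

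If the Lie algebra of $H$ is solvable, then $H$ has an infinite quotient $H_0$ with a torsion-free abelian normal subgroup $A$ of finite index $f$. For $(a,b)\in Y_\kappa(H_0)$ the elements $a^f$ and $b^f$ of $A$ commute. So $a^f=a^{fN^f}$, and hence $a^f=1$. The solutions of $a^f=1$ in a coset of $A$, if there are any, are parametrized up to $A$-conjugacy by the finite group $H^1(\ZZ/f,A)$. Thus $a$ lies in finitely many conjugacy classes. Each class accounts for at most $|B|$ pairs in any finite quotient $B$ of $H_0$.

Otherwise $H$ acts on the maximal semisimple quotient $\mathfrak h$ of its Lie algebra, of dimension $s>0$. Its image $H_0$ is open in $\mathbf G(\QQ_p)$, where $\mathbf G=\operatorname{Aut}(\mathfrak h)$, and we may assume that $H_0\subseteq\GL_s(\ZZ_p)$. If $a\in\mathbf G(\Qbar)$ is conjugate to $a^N$, its eigenvalues are roots of unity of bounded order. So $a$ lies in finitely many conjugacy classes of $\GL_s$. In characteristic zero each of them meets the reductive group $\mathbf G$ in finitely many $\mathbf G$-classes \cite{Ric}. Hence $\{(a,b)\in\mathbf G^2:bab^{-1}=a^N\}$ has dimension at most $s$. Let $B$ be the image of $H_0$ in $\GL_s(\ZZ/p^j)$. Then $|B|\gg p^{js}$, while $|Y_\kappa|\ll p^{js}$ by Lemma~\ref{lem:reduction}.

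For each $c$ the groups $H/\gamma_c(H)$ with $H\in\mathcal X$ have bounded order and class exactly $c-1$. Suppose that for every $c$ one of them is not good. By K\H{o}nig's lemma there is a sequence of such groups $H_c$ with $H_{c+1}/\gamma_c(H_{c+1})\cong H_c$. Its inverse limit $H$ lies in $\mathcal X$ and so is good, by means of some $B$. For large $c$ the map $H\to B$ factors through $H_c$, and by compactness $Y_\kappa(H_c)$ and $Y_\kappa(H)$ have the same image in $B^2$. So $H_c$ is good, a contradiction. Therefore, for some $c$, all of the finitely many groups $H/\gamma_c(H)$ are good. This gives the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
We may assume that $\lambda$ is an integer and $d=\lambda r$. Choose $0<\delta\leq1/4$ so small that $\binom dDp^{D-r}\to0$ for $D=\lfloor\delta r\rfloor$. Choose $k$ with $\lambda p^{-k}<\delta$. By Lemma~\ref{lem:spread} and the law of large numbers, we need only consider $D$-spread tuples with $k_i>k$ for at most $D$ indices $i$. For these, the $x_i$ with $k_i\leq k$ generate $G_S$, so $G_S^{\rm ab}$ is killed by $p^k$.

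Let $m$ bound the ranks of the pro-$p$ subgroups of $\GL_n(\ZZ_p)$. Take the list of Lemma~\ref{lem:analytic} for $\varepsilon=1/(4\lambda+4)$. It depends only on $p$, $n$ and $\lambda$, so for large $r$ all its members have class at most $D$. Fix the norms. For $k_i\leq k$ we then have $N_i=(1+p^{k_i})^{u_i}$ with a unit $u_i$ that is constant modulo the exponents of the listed groups.

A representation with infinite image gives a surjection of $G_S$ onto a listed group $B$. If $k_i\leq k$, it sends $(x_i,y_i)$ to $(a,b^{u_i})$ for some $(a,b)\in Y_{k_i}$. So there are at most $|B|^{(1+\varepsilon)d+D}$ possible markings of $B$. Those that come from $D$-spread tuples satisfy the hypothesis of Proposition~\ref{prop:moment}. Their total upper probability is at most
\[
 |B|^{(1+\varepsilon)d+D}\,|B|^{-d}\,|B|^{-(1-\varepsilon)r}\leq|B|^{-r/2}\leq p^{-r/2}.
\]
Summing over the finite list finishes the proof.
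\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:sieve} and~\ref{lem:reduction}}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Implied constants depend on $K,p,d,D$. Consider the irreducible characters $\chi$ of all the groups $\Gal(M/K_1)$ that occur for tuples with norms at most $X$, viewed as Artin characters of $K_1$. These fields have discriminant $X^{O(1)}$, and each $\chi$ ramifies at $O(1)$ primes. Put $\chi(\mathfrak p)=\chi(\mathrm{Frob}_{\mathfrak p})$ if $\chi$ is unramified at $\mathfrak p$ and $\chi(\mathfrak p)=0$ otherwise. Extend $\chi$ multiplicatively to squarefree ideals. Call $\chi$ \emph{bad} if $|\sum_{N\mathfrak p\leq X}\chi(\mathfrak p)|\geq X/\log^2X$. We show that the number $B$ of bad characters is $(\log X)^{O(1)}$.

For $Y\geq2$ put
\[
 \Sigma(\chi,\chi')=\sum_{\mathfrak n\text{ squarefree}}\chi(\mathfrak n)\overline{\chi'(\mathfrak n)}\exp(-N\mathfrak n/Y).
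\]
The divisor bound gives $\Sigma(\chi,\chi)\ll Y(\log Y)^{D}$. Let $\chi\neq\chi'$. The corresponding Dirichlet series is $L(s,\chi\overline{\chi'})$ times an Euler product that is holomorphic and $O(1)$ for $\operatorname{Re}s\geq3/4$. Since $p$-groups are monomial, $L(s,\chi\overline{\chi'})$ is a product of $O(1)$ Hecke $L$-functions of nontrivial characters, with conductors and field discriminants $X^{O(1)}$. It is thus entire. Mellin inversion and the convexity bound on the line $\operatorname{Re}s=3/4$ give $\Sigma(\chi,\chi')\ll X^AY^{3/4}$ for some integer $A=O(1)$.

Take $l=4A+4$ and $Y=X^l$, so that $X^AY^{3/4}=Y/X$. Let $\mathcal N$ be the set of products of $l$ distinct primes of norm at most $X$. For bad $\chi$ we have
\[
 l!\,\Big|\sum_{\mathfrak n\in\mathcal N}\chi(\mathfrak n)\Big|=\Big|\sum_{N\mathfrak p\leq X}\chi(\mathfrak p)\Big|^l+O(Y/X)\gg Y(\log X)^{-2l}.
\]
Sum over the bad $\chi$, with coefficients of modulus $1$ that remove the absolute values. Apply the Cauchy--Schwarz inequality in $\mathfrak n$ and extend the sum to all squarefree ideals. This gives
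\[
 B^2Y^2(\log X)^{-4l}\ll Y\sum_{\chi,\chi'\text{ bad}}|\Sigma(\chi,\chi')|\ll BY^2(\log Y)^D+B^2Y^2/X,
\]
whence $B\ll(\log X)^{O(1)}$.

So with probability $1-o(1)$ no bad character ramifies above $S$. For such $S$ every bad character of $\Gal(M/K_1)$ is unramified outside $p$. By Hermite's theorem it belongs to a finite set independent of $X$, to which the ordinary \v{C}ebotarev theorem applies. Hence $\sum_{N\mathfrak p\leq X}\chi(\mathfrak p)=o(X/\log X)$, uniformly for all nontrivial irreducible characters of $\Gal(M/K_1)$.

The tame places split completely in $K_1$, and the primes above them are all but $O(\sqrt X)$ of the primes of $K_1$ of norm at most $X$. The distribution of $y_v$ is invariant under conjugation, and its class is the Frobenius class of a uniformly chosen prime above $v$. The lemma follows from the orthogonality of characters.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
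We may assume that $Z$ is irreducible of dimension $s$. The polynomial $\varphi(z)=\binom z{p^j}$ satisfies
\[
 \varphi(a+p^jw)\in w+p\,\ZZ_p[w]\qquad\text{for }0\leq a<p^j,
\]
as one sees from its factorization and $\binom{p^j-1}a\equiv(-1)^a\pmod p$. We apply $\varphi$ to vectors coordinatewise.

Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$ over which $Z$ is defined. Suppose that $Z$ meets $a+p^j\ZZ_p^n$, where $a\in\{0,\dots,p^j-1\}^n$. Let $\mathcal Z_a$ be the closure of $p^{-j}(Z-a)$ in $\mathbb A^n_{\mathcal O}$. It is integral and flat, and its special fibre is nonempty of pure dimension $s$. Choose affine linear forms $g_1,\dots,g_s$ over $\mathcal O$ whose reductions cut each of these finitely many special fibres in a nonempty finite set.

The $s$ equations $g_i(\varphi(a+p^jw))=0$ define a subscheme of $\mathcal Z_a$ with the same finite nonempty special fibre. By Krull's theorem its local rings at the points of this fibre have dimension at least $1$. So it has an integral point over $\Qbar$ that is isolated in its generic fibre. This gives an isolated point of $Z\cap\{g_1\circ\varphi=\dots=g_s\circ\varphi=0\}$ congruent to $a$ modulo $p^j$. Different $a$ give different points, and by B\'ezout's inequality there are at most $\deg(Z)\,p^{js}$ of them.
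\end{proof}

\end{document}
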